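\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\ra{\rightarrow}
\def\s{\sigma}
\def\CC{{\cal C}}
\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gp{\mathfrak{p}}
\def\ass{{\rm ass}}
\def\Den{{\rm Den}}
\def\Min{{\rm Min}}
\def\maxDen{{\rm max.Den}}

\begin{document}

\title{A short proof of Bavula's criteria for a semisimple left quotient ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bavula described the left orders in semisimple rings by means of their maximal left denominator sets:

\medskip

{\bf Theorem (The First Criterion)}. {\em The left quotient ring of a ring $R$ exists and is semisimple iff $R$ has finitely many maximal left denominator sets $S_1,\ldots ,S_n$, the rings $S_i^{-1}R$ are simple Artinian and $\bigcap_i\ass (S_i)=0$. It is then the direct product of the rings $S_i^{-1}R$.}

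\medskip

We deduce both implications from one elementary dichotomy: in a simple Artinian localization of $R$, the image of a left Ore set either consists of units or contains zero. Only Ore's theorem and the Wedderburn--Artin theorem are assumed. The nine supplementary statements of Bavula's theorem are proved as well, and his other three criteria are obtained as corollaries.

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Preliminaries.
\item The First Criterion (via the dichotomy for left Ore sets).
\item The other three criteria (via the First Criterion).
\end{enumerate}
\end{abstract}

\section{Introduction}

Rings have an identity $1\neq 0$, and homomorphisms preserve it. We write:
\begin{itemize}
\item $R^*$ for the group of units of a ring $R$, and $\Min (R)$ for its set of minimal primes;
\item $\CC =\CC_R$ for the set of regular elements of $R$, and $Q=\CC^{-1}R$ for the left quotient ring, when there is one;
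\item $\ass (S):=\{ r\in R\, |\, 0\in Sr\}$ for a subset $S$ of $R$;
\item $\Den_l(R)$ for the set of left denominator sets of $R$, $\maxDen_l(R)$ for the set of its maximal members, and $\Den_l(R,\ga )$ for the set of its members $S$ with $\ass (S)=\ga$.
\end{itemize}

{\bf The First Criterion}. By Goldie's Theorem \cite{Goldie60}, the rings with a semisimple left quotient ring are the semiprime left Goldie rings. Bavula \cite{Crit} found four other descriptions of this class. The main one is \cite[Theorem 3.1]{Crit}.

\begin{itemize}
\item ({\bf Theorem \ref{first}, The First Criterion}) {\em The ring $Q$ exists and is semisimple iff the set $\maxDen_l(R)=\{ S_1,\ldots ,S_n\}$ is finite, the rings $R_i:=S_i^{-1}R$ are simple left Artinian and $\bigcap_i\ass (S_i)=0$. When this is so, $Q\simeq \prod_iR_i$.}
\end{itemize}

The full theorem contains nine further statements about $\CC$, $Q$, $Q^*$ and the sets $S_i$. Our purpose is to give a simpler proof of all of it.

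\medskip

{\bf The idea of the proof}. Under a homomorphism to a division ring, every element becomes a unit or zero. For a matrix ring this fails for elements, but a version of it survives for left Ore sets.

\begin{itemize}
\item ({\bf Lemma \ref{dich}, The Dichotomy}) {\em Let $f:R\ra A$ be a homomorphism whose image is a left order in a simple left Artinian ring $A$. If $T$ is a left Ore set of $R$ then $f(T)\subseteq A^*$ or $0\in f(T)$.}
\end{itemize}

So, a left Ore set $T$ that is not contained in $S_j$ has an element that vanishes in $R_j$. Each implication is obtained by multiplying such elements together. If $T$ lies in none of the $S_j$, the product is zero, which is impossible; this determines $\maxDen_l(R)$. If $T=S_i$, the product is a unit in $R_i$ and zero in the other factors; this produces common denominators in $\prod_iR_i$.

Section \ref{PREL} recalls the two textbook theorems that we assume and proves the Dichotomy. Section \ref{FIRST} proves the First Criterion. Section \ref{OTHER}, on which the earlier sections do not depend, derives the other three criteria.

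\medskip

{\bf Earlier proofs and the present one}. The proof in \cite{Crit} (we follow the numbering of the arXiv version) relies on five structural results:
\begin{itemize}
\item the ideals $\ass (S)$, $S\in \maxDen_l(R)$, are incomparable (Proposition 2.4);
\item the description of the maximal left localizations of an arbitrary ring (Theorem 2.5);
\item localization at the core of a denominator set (Theorem 2.8);
\item the classification of the maximal left denominator sets of a direct product (Theorem 2.9, proved in Section 7);
\item the bijection between the maximal left denominator sets of a ring and those of its largest left quotient ring (Proposition 2.10).
\end{itemize}
Three of them come from the theory built in \cite{Largest}. Here, Lemmas \ref{easy} and \ref{dich} take the place of all five. A later form of the sufficiency part, \cite[Theorem 1.13]{LocSets}, is proved by checking Goldie's conditions and then quoting Goldie's Theorem and the Second Criterion of \cite{Crit}. Our proof of the First Criterion needs no Goldie theory and does not mention prime ideals.

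The ingredients themselves have precedents. The elements $t_i$ of Section \ref{FIRST}, and the device of adding fractions by means of them, are taken from Bavula's proof. Lemma \ref{easy} is standard; for its first part see \cite{LocArt}. The Dichotomy is a form of the familiar fact that an Ore set which misses a prime ideal of a Noetherian ring is regular modulo that ideal, see \cite[Chapter 10]{GW}. It is implicit, together with the argument that a product vanishes, in step (iii) of the proof of \cite[Theorem 4.1]{Crit}, where it is reached through cores, primeness and products of denominator sets. We prove it by the chain argument commonly used to extend ideals to a localization, \cite[2.1.16]{MR}. This amounts to the simplicity of $A$ as an $(R,A)$-bimodule, a property studied in \cite{Embed}. For the classical treatment of semiprime Goldie rings as subdirect products, see Goldie \cite{Goldie60} and Levy \cite{Levy}. The contribution of this note is the observation that the Dichotomy, proved directly, is enough for both implications.

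\section{Preliminaries}\label{PREL}

This section contains everything that is needed for the First Criterion.

\medskip

{\bf Left denominator sets}. A {\em multiplicative set} of $R$ is a subset $S$ with $SS\subseteq S$, $1\in S$ and $0\notin S$. It is a {\em left Ore set} if $Sr\cap Rs\neq \emptyset$ for all $r\in R$ and $s\in S$. It is a {\em left denominator set} if, in addition, $rs=0$ with $s\in S$ forces $r\in \ass (S)$.

{\em Ore's theorem} \cite[\S 10A]{Lam} says that a multiplicative set $S$ is a left denominator set iff there is a ring homomorphism $f:R\ra A$ such that
\begin{enumerate}
\item[(L1)] $f(S)\subseteq A^*$,
\item[(L2)] every element of $A$ has the form $f(s)^{-1}f(r)$ with $s\in S$ and $r\in R$,
\item[(L3)] $\ker f\subseteq \ass (S)$ (by (L1), this inclusion is then an equality).
\end{enumerate}
The pair $(A,f)$ is unique up to isomorphism, and $S^{-1}R:=A$.

\medskip

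{\bf Left orders in semisimple rings}. By the {\em Wedderburn--Artin theorem}, the semisimple rings are the finite direct products of simple left Artinian rings, and they have finite length on both sides. An injective endomorphism of a module of finite length is bijective. Hence an element of a semisimple ring is a unit as soon as its left or its right annihilator is zero.

A subring $B$ of a semisimple ring $A$ is a {\em left order} in $A$ if $A=\{ c^{-1}b\, |\, c\in B\cap A^*,\ b\in B\}$.

\begin{lemma}\label{easy}
\begin{enumerate}
\item Let $S\in \Den_l(R)$ and let $f:R\ra A=S^{-1}R$ be the canonical map. Then $f^{-1}(A^*)$ is a left denominator set that contains $S$ and has the same localization $(A,f)$. In particular, $S=f^{-1}(A^*)$ if $S$ is maximal.
\item If $B$ is a left order in a semisimple ring $A$ then $\CC_B=B\cap A^*$ and $A=\CC_B^{-1}B$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Conditions (L1)--(L3) remain true when $S$ is enlarged to the multiplicative set $f^{-1}(A^*)$.

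2. Let $d\in \CC_B$. If $(c^{-1}b)d=0$ then $bd=0$, and so $b=0$. Thus $d$ has zero left annihilator in $A$, and $d\in A^*$. The inclusion $B\cap A^*\subseteq \CC_B$ is clear. Now (L1)--(L3) hold for $\CC_B$ and the inclusion $B\ra A$. $\Box$

\medskip

{\bf Left Ore sets in a simple Artinian localization}. The next lemma is the heart of the paper.

\begin{lemma}\label{dich}
({\bf The Dichotomy}) Let $A$ be a simple left Artinian ring and let $f:R\ra A$ be a homomorphism such that $f(R)$ is a left order in $A$. If $T$ is a left Ore set of $R$ then $f(T)\subseteq A^*$ or $0\in f(T)$.
\end{lemma}

{\it Proof}. View $A$ as a left $R$-module via $f$, and let
$$I:=\{ a\in A\, |\, ta=0\ \text{for some}\ t\in T\} .$$
Let $ta=0$ with $t\in T$. For $r\in R$, the Ore condition gives $t'r=r't$ with $t'\in T$ and $r'\in R$, and then $t'(ra)=0$. So, $RI\subseteq I$. Consequently, for $b\in I$ some $t''\in T$ kills $tb$, and then $t''t(a+b)=0$. So, $I$ is a right ideal of $A$.

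For $c\in f(R)\cap A^*$, the right ideal $cI\subseteq I$ has the same finite length as $I$. Hence $cI=I$, that is, $c^{-1}I=I$. Since $f(R)$ is a left order, $AI\subseteq I$, and $I$ is an ideal of the simple ring $A$. If $I=A$ then $1\in I$, i.e.\ $0\in f(T)$. If $I=0$ then every element of $f(T)$ has zero right annihilator in $A$, and so is a unit. $\Box$

\section{The First Criterion (via the dichotomy for left Ore sets)}\label{FIRST}

In this section we prove \cite[Theorem 3.1]{Crit}, keeping the numbers of its nine statements. The criterion is proved first, and the statements are then read off in coordinates.

The {\em core} of a left denominator set $S$ is the set $S_c$ of those $s\in S$ whose right annihilator in $R$ equals $\ass (S)$; equivalently, $S_c=\{ s\in S\, |\, s\cdot \ass (S)=0\}$. A factor $R_i$ of a product $\prod_jR_j$ is regarded as an ideal of the product. Accordingly, when $R_i^*$ or the set $R_i^0:=R_i\backslash R_i^*$ of zero divisors of $R_i$ is treated as a subset of the product, its elements have all other coordinates equal to zero.

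\begin{theorem}\label{first}
({\bf The First Criterion}, \cite{Crit}) The left quotient ring $Q$ of $R$ exists and is semisimple iff the set $\maxDen_l(R)=\{ S_1,\ldots ,S_n\}$ is finite, the rings $R_i:=S_i^{-1}R$ are simple left Artinian, and the ideals $\ga_i:=\ass (S_i)$ have zero intersection.

Suppose that this is so. Then the canonical maps $\s_i:R\ra R_i$ embed $R$ in $Q':=\prod_{i=1}^nR_i$. Put $\gb_i:=\bigcap_{j\neq i}\ga_j$ (so $\gb_1=R$ if $n=1$), $S_i':=\{ q\in Q'\, |\, q_i\in R_i^*\}$ and $\ga_i':=\{ q\in Q'\, |\, q_i=0\}$. Then
\begin{enumerate}
\item $\CC =\bigcap_iS_i$.
\item The rule $c^{-1}r\mapsto (\s_i(c)^{-1}\s_i(r))_i$ is an isomorphism $Q\ra Q'$, by which we identify $Q$ with $Q'$.
\item $\maxDen_l(Q')=\{ S_1',\ldots ,S_n'\}$, $\ass (S_i')=\ga_i'$, $S_i'^{-1}Q'\simeq R_i$ and $S_{i,c}'=R_i^*$.
\item $S_i=\s_i^{-1}(R_i^*)=R\cap S_i'$ and $\ga_i=R\cap \ga_i'$. So, intersection with $R$ is a bijection from $\maxDen_l(Q')$ onto $\maxDen_l(R)$.
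\item $\emptyset \neq S_{i,c}\subseteq S_i\backslash \bigcup_{j\neq i}S_j=R\cap (R_i^*\times \prod_{j\neq i}R_j^0)$. In particular, $S_i\nsubseteq \bigcup_{j\neq i}S_j$.
\item $S_{i,c}=R\cap S_{i,c}'=S_i\cap S_{i,c}'=S_i\cap \gb_i=R_i^*\cap \gb_i=\gb_i\backslash R_i^0\neq \emptyset$, and $S_{i,c}S_{j,c}=0$ for $i\neq j$.
\item The set $\CC':=S_{1,c}+\cdots +S_{n,c}$ belongs to $\Den_l(R,0)$, $\CC'^{-1}R\simeq Q$, $\CC \CC'\subseteq \CC'$, $\CC S_{i,c}\subseteq S_{i,c}$ and $Q=\{ \sum_is_i^{-1}a_i\, |\, s_i\in S_{i,c},\ a_i\in \gb_i\}$, where $s_i$ is inverted in $R_i$.
\item $Q^*=\{ s^{-1}t\, |\, s,t\in \CC'\} =\{ s^{-1}t\, |\, s,t\in \CC \}$.
\item $\CC =R\cap \{ s^{-1}t\, |\, s,t\in \CC'\}$.
\end{enumerate}
\end{theorem}

{\it Remark}. The semigroup $\CC'$ need not contain $1$; take $R=\{ (a,b)\in \mathbb{Z}^2\, |\, a\equiv b \bmod 2\}$. So, here as in \cite{Crit}, the assertion $\CC'\in \Den_l(R,0)$ has to be read with $1$ adjoined.

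\medskip

{\it Proof}. $(\Rightarrow )$ Write $Q=\prod_{i=1}^nR_i$ with $R_i$ simple left Artinian. Let $\s_i:R\ra R_i$ be the $i$th coordinate map, and define $S_i:=\s_i^{-1}(R_i^*)$. Since $\CC \subseteq S_i$, conditions (L1) and (L2) hold for $S_i$ and $\s_i$. The identity $e_i$ of $R_i$ is a fraction $c_i^{-1}t_i$ with $c_i\in \CC$ and $t_i\in R$. Then $t_i=c_ie_i\in R\cap R_i^*$. So, $t_i\in S_i$ and $t_i\ker \s_i=0$, which gives (L3). Therefore
$$S_i\in \Den_l(R),\qquad S_i^{-1}R=R_i,\qquad \ass (S_i)=\ker \s_i,\qquad \bigcap_i\ass (S_i)=0.$$
Every left Ore set $T$ lies in some $S_i$. Otherwise, Lemma \ref{dich} would give an element $u_i\in T\cap \ker \s_i$ for every $i$, and $0=u_1\cdots u_n$ would belong to $T$. The sets $S_i$ are incomparable, as $t_i\in S_i\backslash S_j$ for $j\neq i$. Hence $\maxDen_l(R)=\{ S_1,\ldots ,S_n\}$.

\medskip

$(\Leftarrow )$ Since $\bigcap_i\ker \s_i=\bigcap_i\ga_i=0$, we may regard $R$ as a subring of $Q'$.

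{\em Step 1: For each $i$, there is an element $t_i\in R\cap R_i^*$}. Let $j\neq i$. By maximality and Lemma \ref{easy}.(1), $S_i\nsubseteq S_j=\s_j^{-1}(R_j^*)$. By Lemma \ref{dich}, there is an element $u_j\in S_i\cap \ker \s_j$. Take $t_i:=\prod_{j\neq i}u_j\in S_i$, in any order ($t_1=1$ if $n=1$).

{\em Step 2: $R$ is a left order in $Q'$}. Let $q\in Q'$. For each $i$, choose $s_i\in S_i$ and $r_i\in R$ with $q_i=\s_i(s_i)^{-1}\s_i(r_i)$. The $i$th coordinate of $s_iq-r_i$ is zero, so $t_i(s_iq-r_i)=0$. Summing over $i$, we get
\begin{equation}\label{sum}
cq=r,\qquad \text{where}\quad c:=\sum_it_is_i\in R\quad \text{and}\quad r:=\sum_it_ir_i\in R.
\end{equation}
Since $t_is_i\in R_i^*$ for all $i$, the element $c$ is a unit of $Q'$, and $q=c^{-1}r$.

By Lemma \ref{easy}.(2), the semisimple ring $Q'$ is the left quotient ring of $R$, and $\CC =R\cap Q'^*$. This proves the criterion. We turn to statements 1--9.

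\medskip

1 {\em and} 2. These were just proved, because $R\cap Q'^*=\bigcap_i\s_i^{-1}(R_i^*)=\bigcap_iS_i$.

3--6. We claim that
\begin{equation}\label{core}
S_{i,c}=R\cap R_i^*.
\end{equation}
An element of $R\cap R_i^*$ lies in $S_i$ and kills $\ga_i=\ker \s_i$. Conversely, let $s\in S_{i,c}$ and $j\neq i$. Then $st_j=0$, as $t_j\in \ga_i$, and so $\s_j(s)=0$. This proves (\ref{core}).

The ring $Q'$ is its own left quotient ring. Applying the proof of $(\Rightarrow )$, and then (\ref{core}), to $Q'$ in place of $R$ gives statement 3. Now, for $x\in R$,
$$x\in S_i\Leftrightarrow \s_i(x)\in R_i^*,\qquad x\in \ga_i\Leftrightarrow \s_i(x)=0,\qquad x\in \gb_i\Leftrightarrow x\in R_i,\qquad x\in S_{i,c}\Leftrightarrow x\in R_i^*.$$
Statements 4--6 are immediate from these four descriptions and the fact that $t_i\in S_{i,c}$.

7--9. Consider the ideal $\gb :=\gb_1\oplus \cdots \oplus \gb_n$ of $R$. By (\ref{core}), $\CC'=\gb \cap Q^*\subseteq \CC$ and $\CC S_{i,c}\subseteq S_{i,c}$. Hence $\CC'\CC'\subseteq \CC \CC'\subseteq \CC'$. In (\ref{sum}), we have $t_is_i\in S_{i,c}$ and $t_ir_i\in \gb_i$. So, every element of $Q$ has the form
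$$q=c^{-1}r=\sum_i(t_is_i)^{-1}(t_ir_i)\qquad \text{with}\quad c\in \CC',\ r\in \gb .$$
In particular, (L1)--(L3) hold for $\CC'\cup \{ 1\}$ and the inclusion $R\ra Q$, and statement 7 follows. If $q$ is a unit then $r=cq\in \gb \cap Q^*=\CC'$. As $\CC'\subseteq \CC \subseteq Q^*$, this gives statement 8. Intersecting with $R$ gives statement 9. $\Box$

\section{The other three criteria (via the First Criterion)}\label{OTHER}

In this section the same argument is used to obtain Theorems 6.2, 4.1 and 5.1 of \cite{Crit}, in this order. In \cite{Crit}, the Fourth Criterion is deduced from the Third, and so from the prime case of Goldie's Theorem. This is no longer necessary.

\begin{theorem}\label{fourth}
({\bf The Fourth Criterion}, \cite{Crit}) The ring $Q$ exists and is semisimple iff there are $T_1,\ldots ,T_n\in \Den_l(R)$ such that the rings $R_i:=T_i^{-1}R$ are simple left Artinian and the canonical maps $\s_i:R\ra R_i$ embed $R$ in $\prod_iR_i$. For any such family, $\maxDen_l(R)=\{ \s_i^{-1}(R_i^*)\, |\, 1\leq i\leq n\}$, where repetitions may occur.
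\end{theorem}

{\it Proof}. $(\Rightarrow )$ This is part of Theorem \ref{first}.

$(\Leftarrow )$ By Lemma \ref{easy}.(1), $S_i:=\s_i^{-1}(R_i^*)$ is a left denominator set with localization $(R_i,\s_i)$. It is maximal: by Lemma \ref{dich}, a strictly larger left Ore set would contain an element $u\in \ker \s_i=\ass (S_i)$, and hence the set $S_iu$, which contains $0$. Delete the repetitions among the $S_i$; this preserves the equality $\bigcap_i\ass (S_i)=0$. Steps 1 and 2 in the proof of Theorem \ref{first} use that the $S_i$ are distinct and maximal, but not that they exhaust $\maxDen_l(R)$. So, $Q$ is the product of the remaining $R_i$. Part $(\Rightarrow )$ of that proof then shows that there are no other maximal left denominator sets. $\Box$

\medskip

The passage to prime ideals requires one more well-known fact.

\begin{lemma}\label{prime}
Let $B$ be a left order in a simple left Artinian ring $A$. Then every nonzero ideal $J$ of $B$ contains a unit of $A$. In particular, $B$ is a prime ring.
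\end{lemma}

{\it Proof}. The left ideal $L:=AJ$ of $A$ satisfies $LB\subseteq L$. Comparing lengths, $Lc=L$ for all $c\in B\cap A^*$. So, $L$ is a nonzero ideal of $A$, and $1=\sum_ka_kx_k$ for some $a_k\in A$ and $x_k\in J$. Clearing the denominators one after another, we find $c\in B\cap A^*$ with $ca_k\in B$ for all $k$. Then $c=\sum_k(ca_k)x_k\in J$. $\Box$

\begin{theorem}\label{second}
({\bf The Second and the Third Criteria}, \cite{Crit}) For $\gp \in \Min (R)$, put $S_\gp :=\{ c\in R\, |\, c+\gp \in \CC_{R/\gp}\}$. Then conditions 1--3 are equivalent.
\begin{enumerate}
\item The ring $Q$ exists and is semisimple.
\item $R$ is semiprime, $\Min (R)$ is finite and, for all $\gp \in \Min (R)$, $S_\gp \in \Den_l(R,\gp )$ and $S_\gp^{-1}R$ is simple left Artinian.
\item $R$ is semiprime, $\Min (R)$ is finite and, for all $\gp \in \Min (R)$, $R/\gp$ is left Goldie.
\end{enumerate}
When they hold, $\maxDen_l(R)=\{ S_\gp \, |\, \gp \in \Min (R)\}$ and $Q\simeq \prod_{\gp \in \Min (R)}S_\gp^{-1}R$.
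\end{theorem}

{\it Proof}. $(1\Rightarrow 2)$ We use the notation of Theorem \ref{first}. The ring $R/\ga_i\simeq \s_i(R)$ is a left order in $R_i$. So, $\ga_i$ is a prime ideal by Lemma \ref{prime}, and $R$ is semiprime. Every prime ideal contains some $\ga_i$, since $\ga_1\cdots \ga_n=0$. The $\ga_i$ are incomparable, since $t_j\in \ga_i\backslash \ga_j$ for $j\neq i$. Hence $\Min (R)=\{ \ga_1,\ldots ,\ga_n\}$. By Lemma \ref{easy}.(2), $S_{\ga_i}=\s_i^{-1}(R_i^*)=S_i$. Condition 2 and the final assertion now follow from Theorem \ref{first}.

$(2\Rightarrow 1)$ Apply Theorem \ref{fourth} to the sets $S_\gp$.

\medskip

The equivalence with condition 3 includes the prime case of Goldie's Theorem: {\em a ring is prime left Goldie iff it is a left order in a simple left Artinian ring} (\cite{Goldie60}, \cite{LC}; see \cite[2.3.6]{MR}). Like \cite{Crit}, we quote this case. It is used only in the next two implications.

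$(2\Rightarrow 3)$ The ring $R/\gp$ is a left order in $S_\gp^{-1}R$, and so it is left Goldie.

$(3\Rightarrow 1)$ Let $\Min (R)=\{ \gp_1,\ldots ,\gp_n\}$. Each ring $R/\gp_i$ is a left order in a simple left Artinian ring $R_i$, and the resulting maps $\s_i:R\ra R_i$ embed $R$ in $\prod_iR_i$. The prime ideal $\gp_i$ does not contain $\bigcap_{j\neq i}\gp_j$. Lemma \ref{prime}, applied to the image of this intersection in $R/\gp_i$, gives an element $t_i\in R\cap R_i^*$. Now Step 2 in the proof of Theorem \ref{first}, with $S_i:=\s_i^{-1}(R_i^*)$, shows that $R$ is a left order in $\prod_iR_i$. Condition 1 follows by Lemma \ref{easy}.(2). $\Box$

\end{document}
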